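# A short proof of the characterization of the Muhly–Solel Schur class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Biswas, Fang and ter Horst characterized the Schur class of a W\*-correspondence by contractive multipliers, a von Neumann inequality, a completely positive kernel and a coisometric realization. We give a short, self-contained proof that uses no commutant lifting, no dilation theory and no duality theory for correspondences. The idea is to take a multiple of the coefficient space as the state space. The colligation is then a matrix over the correspondence and its algebra, and replacing its entries by creation operators produces the required element of the Hardy algebra.

## 1. Introduction

Let $E$ be a W\*-correspondence over a von Neumann algebra $M$, and let $\sigma$ be a normal representation of $M$. Elements of the Hardy algebra $H^\infty(E)$ define operator-valued functions on a ball $\mathbb D_\sigma$. The main theorem of Ball, Biswas, Fang and ter Horst [BBFH, Theorem 5.1] gives five equivalent descriptions of the functions that come from contractions. The hard part is to pass from a function on $\mathbb D_\sigma$ to an element of the Hardy algebra, since the function need not determine that element.

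**Known proofs.** I know of two approaches to this step.

* In [BBFH], the multiplier is lifted to Fock space by the commutant lifting theorem for correspondences [MS98, Theorem 4.4]. The lift is then placed in the Hardy algebra by the commutant theorem [MS04, Theorem 3.9], which belongs to the duality theory of correspondences.
* Muhly and Solel [MS08, §3] first proved the equivalence of the Hardy algebra, kernel and realization conditions, for faithful $\sigma$. They turn a realization into a Toeplitz operator on the Fock space of the dual correspondence $E^\sigma$, and return to $H^\infty(E)$ by the same duality theory.

Both papers use the Kolmogorov decomposition of [BBLS, Theorem 3.2.3] to obtain a realization. For the von Neumann inequality, [BBFH] invokes a dilation theorem. The Poisson kernel of [MS09], which follows Popescu [Po], gives a shorter argument, and we reproduce it. Weighted and matricial versions of the multiplier theory appear in Good [G], whose main tool is a weighted commutant lifting theorem, and in Barik, Muhly and Solel [BMS, §5].

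**What is new.** The contribution is the proof, which is organized around a concrete realization, condition (4) below. It makes three simplifications.

1. The hard step becomes a substitution of matrix entries, justified by one Gram matrix identity. The commutant lifting theorem, the commutant theorem and the Fock space of $E^\sigma$ do not occur.
2. An operator square root replaces the Kolmogorov decomposition.
3. The state space is chosen once, independently of the function, and has enough spare room that the colligation is coisometric without a further dilation.

Beyond the construction of the objects in the statement, we use only textbook facts, chiefly the bicommutant theorem, polar decomposition and weak\* compactness. We assume no faithfulness, fullness or separability. The same argument gives the Muhly–Solel interpolation theorem (§5).

The realization step is the "lurking isometry" method of [A, B]. Evaluating one realization formula at other operator arguments is familiar from free function theory; see [BMV]. State spaces in tensor product form occur in the examples of [BBFH, §6]. The lemmas of §3 are standard, and we prove them all.

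## 2. Setting and statement

Representations are unital \*-representations, and inner products are linear in the second variable. The correspondence $E$ is a self-dual right Hilbert $M$-module with a normal unital left action of $M$. *Self-dual* means that every bounded right module map $E\to M$ has the form $\langle\xi,\cdot\rangle$.

Fix a normal representation $\sigma$ of $M$ on a Hilbert space $\mathcal E$, and put $N=\sigma(M)'$. Non-normal $\sigma$ is treated in §5. Set
$$
\mathcal E_0=\mathcal E,\qquad \mathcal E_{n+1}=E\otimes_M\mathcal E_n,\qquad \mathcal F=\bigoplus_{n\ge0}\mathcal E_n .
$$

We write $\mathcal H^{\mathcal K}$ for the Hilbert space tensor product $\mathcal H\otimes\mathcal K$, and we write $x$ for the amplification $x\otimes I_{\mathcal K}$ of an operator $x$. An *$N$-space* is a Hilbert space with a representation of $N$, not necessarily normal. The action of $b\in N$ is written $b$, and intertwiners are called *$N$-linear*. The spaces $\mathcal E_n$, $\mathcal F$ and their amplifications are $N$-spaces, with $b$ acting on the factor $\mathcal E$.

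### The Hardy algebra

The adjointable operators on the W\*-Fock module $\bigoplus_n E^{\otimes n}$ form a von Neumann algebra, and $R\mapsto R_\sigma:=R\otimes I_{\mathcal E}$ is a normal representation of it on $\mathcal F$ [Pa, R]. The Hardy algebra $H^\infty(E)$ is the weak\*-closed subalgebra generated by the left multiplications $T_a$ ($a\in M$) and the creation operators $T_\xi$ ($\xi\in E$).

Put $L_a=\sigma(a)$ and $\langle a,a'\rangle=a^*a'$ for $a,a'\in M$. Define $L_\xi:\mathcal E\to\mathcal E_1$ by $L_\xi e=\xi\otimes e$. If $u,v$ are both in $M$ or both in $E$, then
$$
L_u^*L_v=\sigma(\langle u,v\rangle),\qquad T_u^*T_v=T_{\langle u,v\rangle}. \tag{2.1}
$$

For Hilbert spaces $\mathcal U,\mathcal Y$, let $H^\infty(\mathcal U,\mathcal Y)=H^\infty(E)\,\overline\otimes\,B(\mathcal U,\mathcal Y)$. In orthonormal bases, this is the space of bounded matrices with entries in $H^\infty(E)$. Products of such matrices are again such matrices. The map $R\mapsto R_\sigma$, applied entrywise, is contractive, multiplicative and weak\*-continuous. Let $\mathcal F^\infty(\mathcal U,\mathcal Y)$ be the weak\* closure of its range in $B(\mathcal F^{\mathcal U},\mathcal F^{\mathcal Y})$. All elements of this space are $N$-linear.

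### The ball and its kernel

Let $E^\sigma$ be the space of bounded operators $\mathcal E\to\mathcal E_1$ that intertwine the left actions of $M$, and let
$$
\mathbb D_\sigma=\{\eta:\ \eta^*\in E^\sigma,\ \|\eta\|<1\}.
$$
For $\eta\in\mathbb D_\sigma$, define $\eta^{(n)}:\mathcal E_n\to\mathcal E$ by
$$
\eta^{(0)}=I,\qquad \eta^{(n+1)}=\eta(I_E\otimes\eta^{(n)}).
$$
Since $\|\eta^{(n)}\|\le\|\eta\|^n$, the row $c_\eta=[\,I\ \ \eta\ \ \eta^{(2)}\ \cdots]:\mathcal F\to\mathcal E$ is bounded. Point evaluation is defined by
$$
\widehat X(\eta)=c_\eta X|_{\mathcal E^{\mathcal U}}\quad\text{for } X\in B(\mathcal F^{\mathcal U},\mathcal F^{\mathcal Y}),
\qquad
\widehat R(\eta)=\widehat{R_\sigma}(\eta)\quad\text{for }R\in H^\infty(\mathcal U,\mathcal Y).
$$
Thus $R$ can be evaluated on $\mathbb D_{\sigma'}$ for every normal representation $\sigma'$.

For $\eta,\zeta\in\mathbb D_\sigma$, the map $\theta_{\eta,\zeta}(b)=\eta b\zeta^*$ sends $N$ into $N$ and has norm less than $1$. The Szegő kernel is
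$$
\mathbb K(\eta,\zeta)[b]:=c_\eta b\,c_\zeta^*=\sum_{n\ge0}\theta_{\eta,\zeta}^{\,n}(b)=(\mathrm{id}-\theta_{\eta,\zeta})^{-1}(b). \tag{2.2}
$$
A kernel $k$ is *completely positive* if $\sum_{i,j}\langle y_i,k(\omega_i,\omega_j)[b_i^*b_j]y_j\rangle\ge0$ for all finite families of points $\omega_i$, elements $b_i\in N$ and vectors $y_i$.

For $f\in\mathcal F^{\mathcal U}$, put $(\Phi f)(\eta,b)=c_\eta bf$. The Hardy space $H^2_{\mathcal U}$ is the space of these functions on $\mathbb D_\sigma\times N$, normed so that $\Phi$ is a coisometry.

Finally, for an $N$-space $\mathcal H$, the $N$-space $E^\sigma\otimes_N\mathcal H$ is defined by
$$
\langle\mu\otimes h,\mu'\otimes h'\rangle=\langle h,(\mu^*\mu')h'\rangle,\qquad b(\mu\otimes h)=(b\mu)\otimes h .
$$
Let $\Lambda_\eta$ be the adjoint of the map $h\mapsto\eta^*\otimes h$. By definition of the inner product,
$$
\Lambda_\eta b\Lambda_\zeta^*=\theta_{\eta,\zeta}(b)\ \text{ on }\mathcal H,\qquad\text{and hence}\qquad\|\Lambda_\eta\|\le\|\eta\|. \tag{2.3}
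$$

### The theorem

**Theorem.** *For a function $S:\mathbb D_\sigma\to B(\mathcal E^{\mathcal U},\mathcal E^{\mathcal Y})$, the following are equivalent.*

**(0)** *$S=\widehat R$ for a contraction $R\in H^\infty(\mathcal U,\mathcal Y)$.*

**(1)** *$S=\widehat X$ for a contraction $X\in\mathcal F^\infty(\mathcal U,\mathcal Y)$.*

**(1′)** *The formula $(M_Sg)(\eta,b)=S(\eta)g(\eta,b)$ defines a contraction $H^2_{\mathcal U}\to H^2_{\mathcal Y}$.*

**(1″)** *$S=\widehat R$ for some $R\in H^\infty(\mathcal U,\mathcal Y)$ such that $\|\widehat R(\eta')\|\le1$ for every normal representation $\sigma'$ and every $\eta'\in\mathbb D_{\sigma'}$.*

**(2)** *The kernel $\mathbb K_S(\eta,\zeta)[b]=\mathbb K(\eta,\zeta)[b]-S(\eta)\,\mathbb K(\eta,\zeta)[b]\,S(\zeta)^*$ is completely positive.*

**(2′)** *There are an $N$-space $\mathcal H$ and operators $H(\eta):\mathcal H\to\mathcal E^{\mathcal Y}$ such that $\mathbb K_S(\eta,\zeta)[b]=H(\eta)\,b\,H(\zeta)^*$.*

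**(3)** *There are an $N$-space $\mathcal H$ and an $N$-linear coisometry*
$$
\mathbf U=\begin{bmatrix}A&B\\C&D\end{bmatrix}:\mathcal H\oplus\mathcal E^{\mathcal U}\to(E^\sigma\otimes_N\mathcal H)\oplus\mathcal E^{\mathcal Y}
$$
*such that $S(\eta)=D+C(I-\Lambda_\eta A)^{-1}\Lambda_\eta B$.*

**(4)** *There are a Hilbert space $\mathcal K$ and an $N$-linear coisometry*
$$
\mathbf U=\begin{bmatrix}A&B\\C&D\end{bmatrix}:\mathcal E^{\mathcal K}\oplus\mathcal E^{\mathcal U}\to\mathcal E_1^{\mathcal K}\oplus\mathcal E^{\mathcal Y}
$$
*such that $S(\eta)=D+C(I-\eta A)^{-1}\eta B$.*

Conditions (1) through (3) are those of [BBFH, Theorem 5.1], where (2) and (2′) form one item. That paper describes $\mathcal F^\infty$ both as the set of operators $R_\sigma$ and as a weak\* closure. The equivalence of (0) and (1) covers both descriptions. In (1″), as in [BBFH], evaluation at other representations is defined through an element of the Hardy algebra.

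## 3. Four elementary lemmas

**Lemma 1.** *For $X\in\mathcal F^\infty(\mathcal U,\mathcal Y)$ we have $c_\eta X=\widehat X(\eta)c_\eta$. Evaluation at $\eta$ is weak\*-continuous and multiplicative, and*
$$
\widehat{T_a}(\eta)=L_a,\qquad \widehat{T_\xi}(\eta)=\eta L_\xi .
$$

*Proof.* Weak\* continuity is clear. Since $c_\eta|_{\mathcal E}=I$, an identity $c_\eta X=xc_\eta$ forces $x=\widehat X(\eta)$. Such identities are therefore preserved by weak\* limits, as well as by sums and products. They hold for the generators, because the definition of $\eta^{(n)}$ gives
$$
c_\eta(T_a)_\sigma=L_ac_\eta,\qquad c_\eta(T_\xi)_\sigma=\eta L_\xi c_\eta .
$$
This proves the first assertion, entry by entry. Multiplicativity follows from it. ∎

The next lemma is a module form of Douglas's lemma [D].

**Lemma 2.** *Let $\mathcal P,\mathcal Q$ be $N$-spaces, and let $P_\omega:\mathcal P\to\mathcal Z$ and $Q_\omega:\mathcal Q\to\mathcal Z$ be families of operators into a Hilbert space. Let $\mathcal D\subseteq\mathcal P$ be the closed span of the vectors $bP_\omega^*y$, a subspace that reduces $N$. The kernel*
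$$
k(\omega,\omega')[b]=P_\omega bP_{\omega'}^*-Q_\omega bQ_{\omega'}^*
$$
*is completely positive if and only if $V(bP_\omega^*y)=bQ_\omega^*y$ defines a linear contraction $V:\mathcal D\to\mathcal Q$. In that case $V$ is $N$-linear, and $P_\omega X=Q_\omega$ whenever $X^*$ extends $V$. If $k=0$, then $V$ is an isometry.*

*Proof.* The sum that defines complete positivity equals
$$
\Big\|\sum_i b_iP_{\omega_i}^*y_i\Big\|^2-\Big\|\sum_i b_iQ_{\omega_i}^*y_i\Big\|^2 .
$$
This gives the first and last assertions. The others follow from the formula for $V$. ∎

The remaining two lemmas go back to Paschke [Pa] and Rieffel [R].

**Lemma 3.** *Given $\mathcal Y$, there are a Hilbert space $\mathcal K$ and $N$-linear isometries*
$$
j:\mathcal F^{\mathcal Y}\to\mathcal E^{\mathcal K},\qquad j':\mathcal E_1^{\mathcal K}\oplus\mathcal E^{\mathcal Y}\to\mathcal E^{\mathcal K}
$$
*with orthogonal ranges.*

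*Proof.* Take a maximal family $(v_i)_{i\in\mathcal I}$ of nonzero $N$-linear partial isometries $\mathcal E\to\mathcal F$ with orthogonal ranges, and put $p=I-\sum_i v_iv_i^*$. The ranges of the $N$-linear maps $L:e\mapsto\xi_1\otimes\dots\otimes\xi_n\otimes e$, $n\ge0$, span a dense subspace of $\mathcal F$. If $p\ne0$, then some $pL$ is nonzero, and its polar part enlarges the family. So $p=0$, and $f\mapsto(v_i^*f)_i$ is an $N$-linear isometry $\mathcal F\to\mathcal E\otimes\ell^2(\mathcal I)$.

Choose $\mathcal K$ of infinite dimension, at least $|\mathcal I|$ and at least $\dim\mathcal Y$. We then have $N$-linear isometries
$$
\mathcal F^{\mathcal Y}\oplus\mathcal E_1^{\mathcal K}\oplus\mathcal E^{\mathcal Y}
\hookrightarrow\mathcal F\otimes(\mathcal Y\oplus\mathcal K\oplus\mathcal Y)
\hookrightarrow\mathcal E\otimes\ell^2(\mathcal I)\otimes(\mathcal Y\oplus\mathcal K\oplus\mathcal Y)
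\hookrightarrow\mathcal E^{\mathcal K}.
$$
Let $j$ and $j'$ be the restrictions of the composite. ∎

Since $\sigma$ is normal, $N'=\sigma(M)$, and there is a central projection $z\in M$ such that $\sigma:Mz\to N'$ is a \*-isomorphism. If $\sigma$ is faithful, then $z=1$.

**Lemma 4.** *Every $N$-linear operator $\mathcal E\to\mathcal E$ equals $L_a$ for some $a\in Mz$. Every $N$-linear operator $x:\mathcal E\to\mathcal E_1$ equals $L_\xi$ for some $\xi\in E$ with $\langle\xi,E\rangle\subseteq Mz$.*

*Proof.* The first statement was just noted. For the second, $x^*L_{\xi'}$ lies in $N'$ for each $\xi'\in E$. Hence $\xi'\mapsto(\sigma|_{Mz})^{-1}(x^*L_{\xi'})$ is a bounded right module map $E\to Mz$. By self-duality it equals $\langle\xi,\cdot\rangle$ for some $\xi$. Then $L_\xi^*L_{\xi'}=x^*L_{\xi'}$ for all $\xi'$. The ranges of the $L_{\xi'}$ span a dense subspace of $\mathcal E_1$, so $x=L_\xi$. ∎

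## 4. Proof of the theorem

We prove
$$
(1)\Rightarrow(1')\Rightarrow(2)\Rightarrow(4)\Rightarrow(0)\Rightarrow(1'')\Rightarrow(1)
\qquad\text{and}\qquad
(4)\Rightarrow(3)\Rightarrow(2')\Rightarrow(2).
$$
By (2.2), the invertible substitution $b\mapsto b-\theta_{\eta,\zeta}(b)$ shows that the identity in (2′) is equivalent to
$$
H(\eta)\,\theta_{\eta,\zeta}(b)\,H(\zeta)^*+b=H(\eta)\,b\,H(\zeta)^*+S(\eta)\,b\,S(\zeta)^*\qquad(b\in N). \tag{4.1}
$$

**(1) ⇒ (1′).** By $N$-linearity and Lemma 1, $c_\eta bX=S(\eta)c_\eta b$. This says that $\Phi X=M_S\Phi$. Hence $M_S=\Phi X\Phi^*$ is a contraction.

**(1′) ⇒ (2).** The contraction $X=\Phi^*M_S\Phi$ satisfies $\Phi X=M_S\Phi$, that is, $c_\eta bX=S(\eta)c_\eta b$ for all $b$. Taking adjoints gives $X^*bc_\eta^*=bc_\eta^*S(\eta)^*$ for all $b$. Apply Lemma 2 to the families $c_\eta$ and $S(\eta)c_\eta$, whose kernel is $\mathbb K_S$.

**(2) ⇒ (4).** Apply Lemma 2 to the same two families, extend $V$ by zero, and take the adjoint. This gives an $N$-linear contraction $X:\mathcal F^{\mathcal U}\to\mathcal F^{\mathcal Y}$ with $c_\eta X=S(\eta)c_\eta$. With $\mathcal K,j,j'$ as in Lemma 3, put
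$$
H(\eta)=c_\eta(I-XX^*)^{1/2}j^*:\ \mathcal E^{\mathcal K}\to\mathcal E^{\mathcal Y}.
$$
Then $H(\eta)bH(\zeta)^*=c_\eta(b-XbX^*)c_\zeta^*=\mathbb K_S(\eta,\zeta)[b]$, so (4.1) holds. On $\mathcal E^{\mathcal K}$, the element $\theta_{\eta,\zeta}(b)$ acts as the product $\eta b\zeta^*$. Thus (4.1) says that $P_\eta bP_\zeta^*=Q_\eta bQ_\zeta^*$, where
$$
P_\eta=[\,H(\eta)\eta\quad I\,],\qquad Q_\eta=[\,H(\eta)\quad S(\eta)\,].
$$

Lemma 2 now gives an $N$-linear isometry from a reducing subspace $\mathcal D\subseteq\mathcal E_1^{\mathcal K}\oplus\mathcal E^{\mathcal Y}$ into $\mathcal E^{\mathcal K}\oplus\mathcal E^{\mathcal U}$. By the formula for $H$, its range lies in $\operatorname{ran}j\oplus\mathcal E^{\mathcal U}$. So it remains an $N$-linear isometry when extended by $d\mapsto(j'd,0)$ on $\mathcal D^\perp$. The adjoint $\mathbf U$ of the extension is an $N$-linear coisometry with $P_\eta\mathbf U=Q_\eta$. In terms of its blocks,
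$$
H(\eta)\eta A+C=H(\eta),\qquad H(\eta)\eta B+D=S(\eta).
$$
Since $\|\eta A\|<1$, the first equation gives $H(\eta)=C(I-\eta A)^{-1}$. The second is then the formula in (4).

**(4) ⇒ (0).** This step replaces commutant lifting and duality. Write $\mathbf U$ as a matrix, using orthonormal bases of $\mathcal K$, $\mathcal U$ and $\mathcal Y$. By Lemma 4, $\mathbf U=[L_{u_{ik}}]$, where $u_{ik}\in E$ in the rows belonging to $\mathcal K$, and $u_{ik}\in M$ in the rows belonging to $\mathcal Y$. Define
$$
W=[T_{u_{ik}}].
$$
Fix finite sets $\alpha$ of rows and $\beta$ of columns. By Lemma 4, the Gram matrix
$$
g=\Big[\sum_{i\in\alpha}\langle u_{ik},u_{il}\rangle\Big]_{k,l\in\beta}
$$
has entries in $Mz$, where $\sigma$ is faithful. By (2.1), the corresponding finite submatrices of $W$ and $\mathbf U$ satisfy
$$
\|W_{\alpha\beta}\|^2=\big\|[T_{g_{kl}}]\big\|\le\|g\|=\big\|[\sigma(g_{kl})]\big\|=\|\mathbf U_{\alpha\beta}\|^2\le1 .
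$$
So $W$ is a contraction in $H^\infty(\mathcal K\oplus\mathcal U,\mathcal K\oplus\mathcal Y)$. By Lemma 1,
$$
W=\begin{bmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{bmatrix}
\qquad\text{has values}\qquad
\widehat W(\eta)=\begin{bmatrix}\eta A&\eta B\\C&D\end{bmatrix}.
$$

For $0<r<1$, the Neumann series shows that
$$
G_r=W_{22}+rW_{21}(I-rW_{11})^{-1}W_{12}
$$
belongs to $H^\infty(\mathcal U,\mathcal Y)$. To see that it is a contraction, represent the ambient von Neumann algebra faithfully on a Hilbert space. For a vector $v$, put $x=(I-rW_{11})^{-1}W_{12}v$. Then $W(rx,v)=(x,G_rv)$, and so
$$
\|x\|^2+\|G_rv\|^2\le r^2\|x\|^2+\|v\|^2 .
$$
Thus $\|G_r\|\le1$. By Lemma 1,
$$
\widehat{G_r}(\eta)=D+rC(I-r\eta A)^{-1}\eta B\longrightarrow S(\eta)\qquad(r\uparrow1).
$$
Any weak\* cluster point $R$ of $G_r$ as $r\uparrow1$ is therefore a contraction in $H^\infty(\mathcal U,\mathcal Y)$ with $\widehat R=S$.

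**(0) ⇒ (1″).** We show that $\|\widehat R(\eta)\|\le\|R\|$ for $\eta\in\mathbb D_\sigma$. The argument, from [Po, MS09], applies equally to every normal $\sigma'$. Let $d=(I-\eta\eta^*)^{1/2}\in N$ and $\kappa=c_\eta d$. By (2.2), $\kappa\kappa^*=I$. By Lemma 1 and $N$-linearity, $\kappa R_\sigma=\widehat R(\eta)\kappa$. Hence $\widehat R(\eta)=\kappa R_\sigma\kappa^*$, which has norm at most $\|R\|$.

**(1″) ⇒ (1).** Take the normal representation $\sigma'(a)=(T_a)_\sigma$ on $\mathcal F$. Then $E\otimes_M\mathcal F=\bigoplus_{n\ge1}\mathcal E_n$. For $0<r<1$, let $\eta_r\in\mathbb D_{\sigma'}$ be $r$ times the inclusion of this space in $\mathcal F$. Lemma 1, applied to $\sigma'$, gives
$$
\widehat{T_a}(\eta_r)=(T_a)_\sigma,\qquad\widehat{T_\xi}(\eta_r)=r(T_\xi)_\sigma .
$$
Let $\Gamma_r$ act on $\mathcal E_n$ as multiplication by $r^n$. The identity
$$
\Gamma_rR_\sigma=\widehat R(\eta_r)\Gamma_r
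$$
holds for the generators. By multiplicativity and weak\* continuity it holds on $H^\infty(E)$, and then entrywise on $H^\infty(\mathcal U,\mathcal Y)$. For $R$ as in (1″), it gives $\|\Gamma_rR_\sigma f\|\le\|f\|$. Letting $r\uparrow1$, we see that $X=R_\sigma$ satisfies (1).

**(4) ⇒ (3).** Take $\mathcal H=\mathcal E^{\mathcal K}$. The formula $w(\mu\otimes h)=\mu h$ preserves inner products, so it defines an $N$-linear isometry $w:E^\sigma\otimes_N\mathcal H\to\mathcal E_1^{\mathcal K}$. Since $w\Lambda_\eta^*=\eta^*$, we have $\Lambda_\eta w^*=\eta$. The $N$-linear coisometry $(w^*\oplus I)\mathbf U$ therefore realizes $S$ as in (3).

**(3) ⇒ (2′).** Put $H(\eta)=C(I-\Lambda_\eta A)^{-1}$. Then
$$
[\,H(\eta)\Lambda_\eta\quad I\,]\,\mathbf U=[\,H(\eta)\quad S(\eta)\,].
$$
Multiply on the right by $b$ and then by the adjoint of the same identity at $\zeta$. Using $\mathbf Ub\mathbf U^*=b$ and (2.3), we obtain (4.1).

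**(2′) ⇒ (2).** The sum that defines complete positivity equals $\|\sum_ib_iH(\eta_i)^*y_i\|^2$. This completes the proof. ∎

## 5. Two complements

### Interpolation

The proof also gives the Nevanlinna–Pick theorem of Muhly and Solel [MS04, Theorem 5.3]. It was proved there by commutant lifting, for finitely many points and faithful $\sigma$.

**Corollary.** *Let $\eta_\omega\in\mathbb D_\sigma$, $Y_\omega:\mathcal E^{\mathcal Y}\to\mathcal Z$ and $Z_\omega:\mathcal E^{\mathcal U}\to\mathcal Z$ be given, for $\omega$ in any set. There is a contraction $R\in H^\infty(\mathcal U,\mathcal Y)$ with $Y_\omega\widehat R(\eta_\omega)=Z_\omega$ for all $\omega$ if and only if the kernel*
$$
Y_\omega\,\mathbb K(\eta_\omega,\eta_{\omega'})[b]\,Y_{\omega'}^*-Z_\omega\,\mathbb K(\eta_\omega,\eta_{\omega'})[b]\,Z_{\omega'}^*
$$
*is completely positive.*

*Proof.* Necessity follows from (0) ⇒ (2). Conversely, Lemma 2 gives an $N$-linear contraction $X$ with $Y_\omega c_{\eta_\omega}X=Z_\omega c_{\eta_\omega}$. The kernel then equals $H_\omega bH_{\omega'}^*$, where $H_\omega=Y_\omega c_{\eta_\omega}(I-XX^*)^{1/2}j^*$. Substitute $b-\theta_{\eta_\omega,\eta_{\omega'}}(b)$ for $b$. As in (2) ⇒ (4), we obtain an $N$-linear coisometry $\mathbf U$ with
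$$
[\,H_\omega\eta_\omega\quad Y_\omega\,]\,\mathbf U=[\,H_\omega\quad Z_\omega\,].
$$
Eliminating $H_\omega$ gives $Z_\omega=Y_\omega S(\eta_\omega)$, where $S(\eta)=D+C(I-\eta A)^{-1}\eta B$. Now apply (4) ⇒ (0). ∎

### Non-normal representations

Normality of $\sigma$ is the convention of Muhly and Solel. It is implicit in [BBFH], and it cannot be dropped if $\mathcal F^\infty$ means the set of operators $R\otimes I$. For example, let $\sigma$ be the universal representation of $M=\ell^\infty$, and take a contraction $s\in\sigma(M)''\setminus\sigma(M)$. The constant function $S=s$ satisfies (2), because $\mathbb K_S=t\,\mathbb K\,t$ with $t=(I-ss^*)^{1/2}$. But $\widehat R(0)\in\sigma(M)$ for every $R\in H^\infty(E)$.

If $\mathcal F^\infty$ means the weak\*-closed algebra generated on $\mathcal F$ by the left multiplications and creation operators, then the non-normal case follows from the theorem. The bidual $E^{**}$ is a W\*-correspondence over $M^{**}$ in which $E$ is weak\* dense [BL, §8.5]. Every representation of $M$ on a space $\mathcal H$ extends normally to $M^{**}$. The maps $\xi\mapsto\xi\otimes h$ are weak\*-to-weak continuous, so $E\otimes_M\mathcal H=E^{**}\otimes_{M^{**}}\mathcal H$, and the new generators on $\mathcal F$ are weak\* limits of the old ones.

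Passing to biduals therefore leaves $\mathcal F$, $N$, $\mathbb D_\sigma$ and $\mathcal F^\infty$ unchanged. So the theorem holds for every representation $\sigma$, with $R$ in (0) and (1″) taken over $E^{**}$ and with $\sigma'$ ranging over all representations of $M$.
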